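\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theo}[equation]{{\sc Theorem}}
\newtheorem{cor}[equation]{{\sc Corollary}}
\newtheorem{lem}[equation]{{\sc Lemma}}
\newtheorem{prop}[equation]{{\sc Proposition}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{{\sc Definition}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\h}{\hbar}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cic}{C_{\mathrm c}^{\infty}}
\newcommand{\Oph}{\operatorname{Op}_{\h}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title[Scarring without normal forms]{Scarred quasimodes on hyperbolic manifolds without normal forms}
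\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact totally geodesic submanifold of a hyperbolic manifold $N$. Eswarathasan and Silberman showed that $N$ carries quasimodes of width $C\h/\abs{\log\h}$ concentrating on $SM$, and deduced that for compact $N$ every invariant measure is a limit of such quasimodes.

We give a short proof of their theorem. Near a closed geodesic, a Fourier transform turns the Laplacian exactly into $-\partial_t^2+e^{2t}$, and a one-term WKB solution is the required quasimode. Sigmund's density theorem then gives every invariant probability measure on $SM$, with the same constant $C=2\pi\sqrt{E_0}$ at energy $E_0$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the concentration of approximate eigenfunctions of the Laplace--Beltrami operator $\Delta_N$. Throughout, $N=\Gamma\backslash\HH^n$ is a complete manifold of curvature $-1$ and dimension $n\ge2$, and $\h>0$ is a parameter tending to zero.

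\begin{defn}
Let $C>0$ and $E_\h\to E_0>0$. Unit vectors $\Psi_\h\in L^2(N)$ are \emph{quasimodes of width} $C\h/\abs{\log\h}$ with \emph{central energies} $E_\h$, or \emph{log-scale quasimodes}, if
\[
\norm{(-\h^2\Delta_N-E_\h)\Psi_\h}\le \frac{C\h}{\abs{\log\h}}.
\]
A family $\Psi_\h$ has \emph{quantum limit} $\mu$ if $\langle\Oph(a)\Psi_\h,\Psi_\h\rangle\to\int a\,d\mu$ for all $a\in\Cic(T^*N)$.
\end{defn}

We identify the unit tangent bundle $SN$ with the energy surface $\{\abs{\xi}^2=E_0\}$ in $T^*N$, and ``invariant'' always refers to the geodesic flow. Our purpose is to give a simple proof of the following result, and of the more precise Theorem~\ref{t:main} behind it.

\begin{theorem*}[Eswarathasan--Silberman \cite{ES}]
If $N$ is compact, then every invariant probability measure on $SN$ is the quantum limit of quasimodes of width $C\h/\abs{\log\h}$, with $C$ independent of the measure.
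\end{theorem*}

The next two subsections give the context. The full statements are in Section~\ref{s:results}.

\subsection{Quantum limits of eigenfunctions}

Rudnick and Sarnak \cite{RS} conjectured that on a compact manifold of negative curvature the Liouville measure is the only quantum limit of exact eigenfunctions. Lindenstrauss \cite{Lin} proved this for Hecke eigenfunctions on compact congruence surfaces. Without arithmetic hypotheses, such limits have positive entropy by work of Anantharaman \cite{Ana}, and on hyperbolic surfaces they have full support by work of Dyatlov--Jin \cite{DJ}. See \cite{Non} for a survey.

\subsection{Log-scale quasimodes}

The last two results persist for quasimodes of width $o(\h/\abs{\log\h})$, and entropy bounds for spectral windows of size $\epsilon\h/\abs{\log\h}$ are given in \cite{Esw}. In the opposite direction, Brooks \cite{Bro} constructed, on any compact hyperbolic surface and for any $\epsilon>0$, quasimodes of width $\epsilon\h/\abs{\log\h}$ whose limit gives positive mass to a prescribed closed geodesic. Complete concentration was obtained next.

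\begin{theo}[Eswarathasan--Nonnenmacher \cite{EN}]
Let $\gamma$ be a hyperbolic closed orbit on a compact surface, with energy $E_0$ and expansion rate $\lambda_\gamma$. For any $E_\h=E_0+\cO(\h)$ and $C>\pi\lambda_\gamma$, the invariant probability measure on $\gamma$ is the quantum limit of quasimodes of width $C\h/\abs{\log\h}$ with central energies $E_\h$.
\end{theo}

Eswarathasan and Silberman \cite{ES} then treated totally geodesic submanifolds of hyperbolic manifolds of any dimension. Both proofs follow a scheme of Vergini--Schneider \cite{VS}. They conjugate the operator to a quantum Birkhoff normal form by a Fourier integral operator, propagate a Gaussian up to the Ehrenfest time using a Dyson expansion, average in time, and estimate the overlaps of the resulting squeezed states. These are the closest earlier arguments known to us. The proof below needs none of these steps.

\subsection{Results}\label{s:results}

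At energy $E_0$ the expansion rate of the flow is $\tilde\lambda_{E_0}=2\sqrt{E_0}$. Put
\[
C_0=\pi\tilde\lambda_{E_0}=2\pi\sqrt{E_0},\qquad
\eta(\epsilon)=\frac{2}{3\lceil\sqrt3\,C_0/\epsilon\rceil}.
\]

\begin{theo}\label{t:main}
Let $M\subset N$ be an embedded compact totally geodesic submanifold, without boundary and of positive dimension; $M=N$ is allowed. Let $\mu$ be the normalized Liouville measure on $SM$, and let $E_0>0$.
\begin{enumerate}
\item For any $E_\h\to E_0$ and any $C\ge C_0$ there are quasimodes on $N$, defined for all small $\h$, with width $C\h/\abs{\log\h}$, central energies $E_\h$ and quantum limit $\mu$.
\item If $N$ is compact and $\epsilon>0$, there is a sequence of quasimodes with width $\epsilon\h/\abs{\log\h}$ and central energies $E_0+\cO(\h/\abs{\log\h})$ whose quantum limit $\nu$ satisfies $\nu\ge\eta(\epsilon)\mu$.
\item Both statements hold, with the same constants, for every invariant probability measure $\mu$ on $SM$. In particular they hold for every quantum limit of log-scale quasimodes on $M$.
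\end{enumerate}
\end{theo}

For ergodic $\mu$, the inequality in (2) says that $\mu$ is an ergodic component of $\nu$ of mass at least $\eta(\epsilon)$. Thus Theorem~\ref{t:main} contains \cite[Thm.~1.9]{ES}. There, (1) assumes $E_\h=E_0+\cO(\h)$, and in (3) the width is increased by that of the quasimodes on $M$. Taking $M=N$ gives \cite[Cor.~1.10]{ES}, and with it the theorem stated at the outset.

\begin{cor}
If $N$ is compact, every invariant probability measure $\mu$ on $SN$ is the quantum limit of quasimodes of width $C_0\h/\abs{\log\h}$. For every $\epsilon>0$, some sequence of quasimodes of width $\epsilon\h/\abs{\log\h}$ has a quantum limit $\nu\ge\eta(\epsilon)\mu$.
\end{cor}

\subsection{Outline of the proof and remarks}

We construct quasimodes only along closed geodesics. For an oriented closed geodesic $\gamma$, let $\delta_\gamma$ be the invariant probability measure on the corresponding orbit. All other measures are reached by the following purely dynamical result, which \cite{ES} also uses.

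\begin{theo}[Sigmund \cite{Sig}; see also \cite{CS}]\label{t:sigmund}
If $X$ is a compact connected hyperbolic manifold of dimension at least $2$, the measures $\delta_\gamma$ are weak-$*$ dense in the invariant probability measures on $SX$.
\end{theo}

Lift $\gamma$ to the vertical axis of the upper half-space $\{(y,w)\}$, and let $\lambda\sim\sqrt{E_0}/\h$ be the frequency. We look for a quasimode of the form $y^{ik}u(w/y)$, with $u$ radial and $k=\lambda+\cO(1)$. In terms of the Fourier transform $\hat u(\xi)$ and the variable $t=\log\abs\xi$, the eigenvalue equation is exactly
\[
-f''+e^{2t}f=\lambda^2f .
\]
This equation has no turning point in $0<t<\log\lambda$, an interval which accounts for both the approach to $\gamma$ and the departure from it. We multiply a WKB exponential by a cutoff $\chi(t/\log\lambda)$ with $\norm\chi=1$. The error is $2\norm{\chi'}\lambda/\log\lambda$ to leading order, and $\norm{\chi'}$ can be taken close to $\pi$. Plancherel's theorem shows that $u$ concentrates at the origin.

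Sections~\ref{s:coords}--\ref{s:proof} carry this out and prove the theorem for $C>C_0$. This is the range covered by the argument of \cite{ES}, which yields $C=C_0(1+3\epsilon_2)$ with $\epsilon_2>0$. Since the statement there also allows $C=C_0$, we treat that one value separately in Section~\ref{s:endpoint}.

\begin{rem}
Several ideas are borrowed. Separating variables near an unstable closed geodesic, and the even distribution of mass over logarithmic scales, go back to Colin de Verdi\`ere--Parisse \cite{CP}. The transverse coordinate $w/y$ is used in \cite{ES}. The equation above is the Bessel equation familiar from Fourier expansions of Maass forms, and applying WKB in the momentum variable is Maslov's device. The passage from closed orbits to all invariant measures appears in \cite{EN,ES}; we apply it inside $M$, where it replaces the quantum ergodicity theorem. The spectral projection giving (2) is from \cite[Sec.~6]{EN}, and we include its proof. Section~\ref{s:endpoint} follows the method of B\'erard \cite{Ber}.
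\end{rem}

\begin{rem}
The exact reduction depends on constant curvature, so it does not recover the variable curvature results of \cite{EN}. Also, when $\dim M\ge2$ our quasimodes come from a diagonal argument, whereas those of \cite{ES} are products with a function on $M$.
\end{rem}

\section{Coordinates and a collar lemma}\label{s:coords}

Put $r=n-1$ and $P=-\Delta_N-r^2/4$. We use the same letter $P$ on covers of $N$. Fix a closed geodesic $\gamma\colon\R/\ell\Z\to N$ of unit speed and least period $\ell$. The geodesics in Theorem~\ref{t:sigmund} may intersect themselves, so we do not assume that $\gamma$ is embedded.

\subsection{The hyperbolic cylinder}

Write $\HH^n=\{(y,w):y>0,\ w\in\R^r\}$, so that
\[
P=-(y\partial_y-r/2)^2-y^2\Delta_w,\qquad dV=y^{-n}\,dy\,dw .
\]
We may assume that $\tau\mapsto(e^\tau,0)$ is a lift of $\gamma$. Then $\Gamma$ contains a map $(y,w)\mapsto e^\ell(y,Ow)$ with $O$ orthogonal. In the coordinates $\tau=\log y$, $x=w/y$ we have $y\partial_y=\partial_\tau-x\cdot\nabla_x$ and $y^2\Delta_w=\Delta_x$. Hence
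\begin{equation}\label{e:P}
P=-(x\cdot\nabla_x+r/2-\partial_\tau)^2-\Delta_x,\qquad dV=d\tau\,dx .
\end{equation}

Let $Z$ be the quotient of $\HH^n$ by $(\tau,x)\sim(\tau+\ell,Ox)$. There is a Riemannian covering $p\colon Z\to N$ with $p(\tau,0)=\gamma(\tau)$. For $v\in\Cic(Z)$ set
\[
p_*v(z)=\sum_{p(z')=z}v(z').
\]
Then $Pp_*v=p_*Pv$.

\subsection{Thin collars}

\begin{lem}\label{l:collar}
As $\rho\to0$ we have $\norm{p_*v}=(1+o(1))\norm v$, uniformly over those $v$ which are supported in $Z_\rho=\{\abs x\le\rho\}$ and for which $\abs v$ depends only on $\abs x$.
\end{lem}

\begin{proof}
Two branches of $\gamma$ through a point are never tangent. Indeed, equal velocities would contradict the minimality of $\ell$, and opposite velocities would force $\dot\gamma=-\dot\gamma$ at the time halfway between. So the set of self-intersection times is finite. Let $U\subset\R/\ell\Z$ be an open set containing it.

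For small $\rho$, no point of $Z_\rho$ with $\tau\notin U$ has the same image as another point of $Z_\rho$. Otherwise, letting $\rho\to0$, we would find pairs of distinct points with equal images converging to $(\tau,0)$ and $(\tau',0)$, where $\tau\notin U$. Then $\gamma(\tau)=\gamma(\tau')$, so $\tau=\tau'$, contradicting the local injectivity of $p$.

On the compact set $Z_1$ the map $p$ is at most $m$-to-one for some $m$. Expanding $\abs{p_*v}^2$, we obtain for small $\rho$
\[
\abs{\,\norm{p_*v}^2-\norm v^2}\le m\int_{\tau\in U}\abs v^2\,d\tau\,dx=\frac{m\abs U}{\ell}\norm v^2 ,
\]
and $\abs U$ can be taken arbitrarily small.
\end{proof}

\section{Semiclassical background}

Fix a quantization $\Oph$ of symbols $a\in\Cic(T^*N)$. It satisfies $\limsup_{\h\to0}\norm{\Oph(a)}\le\sup\abs a$, and every bounded sequence in $L^2(N)$ has a subsequence with a quantum limit. We use the following standard facts about a bounded family $\Psi_\h$ with quantum limit $\mu$; see \cite[Chs.~5 and 14]{Zwo}.

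\begin{enumerate}
\item[(S1)] Both $\norm{\Oph(a)\Psi_\h}^2$ and $\norm{\Oph(a)^*\Psi_\h}^2$ tend to $\int\abs a^2d\mu$. Consequently, if $\norm{\Psi_\h}=1$, $\mu$ is a probability measure and $a=1$ on its support, then $\Oph(a)\Psi_\h=\Psi_\h+o(1)$ in $L^2$.
\item[(S2)] If $A$ is a semiclassical differential operator on an open set and $A\Psi_\h\to0$ in $L^2$ there, then over that set $\mu$ is carried by the zero set of the principal symbol of $A$.
\item[(S3)] If the $\Psi_\h$ are log-scale quasimodes supported in a fixed compact set, then $\mu$ is an invariant probability measure on $SN$.
\end{enumerate}

\section{Ansatz and the transverse quasimode}\label{s:transverse}

\subsection{Separation of variables}

Let $k\in\frac{2\pi}{\ell}\Z$, and let $u$ be a radial function on $\R^r$ (an even function if $r=1$). Then $e^{ik\tau}u(x)$ is a function on $Z$, and \eqref{e:P} gives
\begin{equation}\label{e:L}
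P(e^{ik\tau}u)=e^{ik\tau}Lu,\qquad L=-(x\cdot\nabla+r/2-ik)^2-\Delta_x .
\end{equation}
The unitary Fourier transform takes $x\cdot\nabla_x+r/2$ to $-(\xi\cdot\nabla_\xi+r/2)$. It therefore takes $L$ to $-(\xi\cdot\nabla_\xi+r/2+ik)^2+\abs\xi^2$.

For $f\in\Cic(\R)$, define a radial Schwartz function $\mathcal Uf$ on $\R^r$ by
\[
\widehat{\mathcal Uf}(\xi)=\omega^{-1/2}\abs\xi^{-r/2-ik}f(\log\abs\xi),
\]
where $\omega$ is the measure of the unit sphere in $\R^r$. Under this substitution $\xi\cdot\nabla_\xi+r/2+ik$ acts on $f(t)$ as $\partial_t$. Together with Plancherel's theorem in polar coordinates, this gives
\begin{gather}
\norm{\mathcal Uf}=\norm f,\qquad L\,\mathcal Uf=\mathcal U(-f''+e^{2t}f),\label{e:conj}\\
\norm{\nabla\mathcal Uf}=\norm{e^tf},\qquad
\norm{\,\abs x\,\mathcal Uf}=\norm{e^{-t}(\partial_t-r/2-ik)f}.\label{e:moments}
\end{gather}

\subsection{A WKB solution}

Fix $\chi\in\Cic((0,1))$ with $\norm\chi=1$, and choose $\kappa>0$ such that $\chi$ is supported in $[\kappa,1-\kappa]$.

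\begin{prop}\label{p:transverse}
Let $\lambda\to\infty$ and $k=\lambda+\cO(1)$. There are radial functions $\psi\in\Cic(\R^r)$, supported in $\abs x\le2\lambda^{-\kappa/2}$, such that $\norm\psi\to1$, $\norm{\nabla\psi}=o(\lambda)$ and
\[
\norm{(L-\lambda^2)\psi}\le\bigl(2\norm{\chi'}+o(1)\bigr)\frac{\lambda}{\log\lambda}.
\]
\end{prop}

\begin{proof}
Put $T=\log\lambda$ and
\[
b(t)=T^{-1/2}\chi(t/T),\qquad S(t)=\int_0^t\sqrt{\lambda^2-e^{2s}}\,ds,\qquad u=\mathcal U(be^{iS}).
\]
Then $\norm u=\norm b=1$ and $\norm{b'}=\norm{\chi'}/T$. On the support of $b$ we have $\lambda^\kappa\le e^t\le\lambda^{1-\kappa}$, and so
\[
0\le\lambda-S'\le e^{2t}/\lambda,\qquad S''=-e^{2t}/S'=\cO(\lambda^{1-2\kappa}).
\]
Direct differentiation gives
\[
(-\partial_t^2+e^{2t}-\lambda^2)(be^{iS})=-(2iS'b'+iS''b+b'')e^{iS}.
\]
Hence, by \eqref{e:conj},
\begin{equation}\label{e:width}
\norm{(L-\lambda^2)u}\le2\norm{\chi'}\lambda/T+\cO(\lambda^{1-2\kappa}).
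\end{equation}
Also $e^{-t}(1+\abs{S'-k})=\cO(e^{-t}+e^t/\lambda)=\cO(\lambda^{-\kappa})$ on the support of $b$. So \eqref{e:moments} gives
\begin{equation}\label{e:loc}
\norm{\nabla u}\le\lambda^{1-\kappa},\qquad\norm{\,\abs x\,u}=\cO(\lambda^{-\kappa}).
\end{equation}

It remains to cut off in $x$. Let $\rho=\lambda^{-\kappa/2}$ and $\theta(x)=\theta_0(\abs x/\rho)$, where $\theta_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Set $\psi=\theta u$. By \eqref{e:loc},
\[
\norm{u-\psi}\le\rho^{-1}\norm{\,\abs x\,u}\to0,\qquad
\norm{\nabla\psi}\le\lambda^{1-\kappa}+\cO(\rho^{-1})=o(\lambda).
\]
Writing $D=x\cdot\nabla$, we have
\[
-[L,\theta]u=2(D\theta)(D+r/2-ik)u+(D^2\theta+\Delta\theta)u+2\nabla\theta\cdot\nabla u .
\]
This is supported in $\rho\le\abs x\le2\rho$. The functions $D\theta$, $D^2\theta$, $\rho\nabla\theta$ and $\rho^2\Delta\theta$ are uniformly bounded, and $\rho^{-2}\le\lambda$. Therefore
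\[
\norm{[L,\theta]u}=\cO\bigl(\lambda\rho^{-1}\norm{\,\abs x\,u}+\rho^{-1}\norm{\nabla u}\bigr)=\cO(\lambda^{1-\kappa/2}).
\]
Adding this to \eqref{e:width} completes the proof.
\end{proof}

\section{Quasimodes on $N$ and the proof of Theorem~\ref{t:main}}\label{s:proof}

Given $E_\h\to E_0$, define $\lambda>0$ by $\lambda^2+r^2/4=E_\h/\h^2$, and put
\[
Q=\frac{\abs{\log\h}}{\h}\,(-\h^2\Delta_N-E_\h)=\h\abs{\log\h}\,(P-\lambda^2).
\]
A unit vector $\Psi_\h$ has width $C\h/\abs{\log\h}$ exactly when $\norm{Q\Psi_\h}\le C$. Note that
\begin{equation}\label{e:scales}
\h\lambda\to\sqrt{E_0},\qquad \abs{\log\h}/\log\lambda\to1 .
\end{equation}

\subsection{Closed geodesics}

Let $k$ be a point of $\frac{2\pi}{\ell}\Z$ nearest to $\lambda$, take $\psi$ from Proposition~\ref{p:transverse}, and set
\[
v=\ell^{-1/2}e^{ik\tau}\psi(x),\qquad\Psi_\h=p_*v/\norm{p_*v}.
\]

\begin{prop}\label{p:geodesic}
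The family $\Psi_\h$ has quantum limit $\delta_\gamma$, and
\[
\limsup_{\h\to0}\norm{Q\Psi_\h}\le2\sqrt{E_0}\,\norm{\chi'} .
\]
\end{prop}

\begin{proof}
Since $L$ preserves radial functions, \eqref{e:L} shows that Lemma~\ref{l:collar} applies to both $v$ and $(P-\lambda^2)v$. Thus $\norm{p_*v}\to1$, and the bound follows from Proposition~\ref{p:transverse} and \eqref{e:scales}.

Take a finite smooth partition of unity $\beta_j(\tau)$ on $\R/\ell\Z$, so fine that $(\tau,x)$ are coordinates on $N$ near each arc $\gamma(\operatorname{supp}\beta_j)$. The functions
\[
x\,\beta_jv,\qquad\h\nabla_x(\beta_jv),\qquad(-i\h\partial_\tau-\sqrt{E_0})(\beta_jv)
\]
all tend to zero in $L^2$. By (S2), every subsequential quantum limit of $p_*(\beta_jv)$ is carried by the covectors $\sqrt{E_0}\,d\tau$ over $x=0$, that is, by the orbit of $\gamma$. By (S1) and summation over $j$, we get $\Oph(a)\Psi_\h\to0$ whenever $a$ vanishes on this orbit. So by (S3) every subsequential quantum limit of $\Psi_\h$ is an invariant probability measure on the orbit. The only such measure is $\delta_\gamma$.
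\end{proof}

\subsection{Invariant measures}

Call a probability measure on $SM$ \emph{attainable} if it is the quantum limit of unit vectors $\Psi_\h\in\Cic(N)$, defined for all small $\h$, with $\limsup\norm{Q\Psi_\h}\le C_0$.

\begin{prop}\label{p:all}
Every invariant probability measure $\mu$ on $SM$ is attainable.
\end{prop}

\begin{proof}
Suppose first that $\mu=\lim\delta_{\gamma_j}$ for closed geodesics $\gamma_j$ of $M$, possibly all equal. These are also geodesics of $N$. Approximating $\sqrt2\sin\pi t$ in $H^1_0(0,1)$, choose $\chi_j\in\Cic((0,1))$ with $\norm{\chi_j}=1$ and $\norm{\chi_j'}\to\pi$. Let $\Psi^j_\h$ be the family that Proposition~\ref{p:geodesic} attaches to $\gamma_j$ and $\chi_j$, and let $(a_i)$ be a sequence dense in $\Cic(T^*N)$ for the supremum norm. For each $j$ and all sufficiently small $\h$,
\begin{gather*}
\norm{Q\Psi_\h^j}\le2\sqrt{E_0}\norm{\chi_j'}+1/j,\\
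\abs{\langle\Oph(a_i)\Psi^j_\h,\Psi^j_\h\rangle-\delta_{\gamma_j}(a_i)}\le1/j\qquad(i\le j).
\end{gather*}
Let $j=j(\h)\to\infty$ so slowly that these inequalities hold. The family $\Psi_\h^{j(\h)}$ shows that $\mu$ is attainable. By Theorem~\ref{t:sigmund}, this settles the case of connected $M$ with $\dim M\ge2$.

In general, $\mu$ is a finite convex combination of such limits with disjoint supports: one for each component of $M$ of dimension at least $2$, and one for each orientation of a circle component. So suppose that $\Psi_\h^1,\Psi_\h^2$ attain measures $\mu_1,\mu_2$ with disjoint supports, and let $0\le s\le1$. Inserting cutoffs with disjoint supports as in (S1), we see that $\langle\Psi^1_\h,\Psi^2_\h\rangle$ and the cross terms of each $\Oph(a)$ tend to zero. Hence both vectors
\[
\Psi_\h^\pm=\sqrt s\,\Psi^1_\h\pm\sqrt{1-s}\,\Psi^2_\h
\]
have norm tending to $1$ and quantum limit $s\mu_1+(1-s)\mu_2$. The mean of the two numbers $\norm{Q\Psi_\h^\pm}^2$ is $s\norm{Q\Psi_\h^1}^2+(1-s)\norm{Q\Psi_\h^2}^2$. Choosing the better sign for each $\h$ and normalizing shows that $s\mu_1+(1-s)\mu_2$ is attainable.
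\end{proof}

This proves statement (1) for $C>C_0$, for every measure $\mu$ allowed in (3).

\subsection{Partial localization}

We now prove statement (2), again for every invariant $\mu$. Let $N$ be compact, and take $E_\h=E_0$ and $\eta=\eta(\epsilon)$.

Let $\gamma$ be a closed geodesic of $N$, and let $\Psi_\h$ attain $\delta_\gamma$ (Proposition~\ref{p:all} with $M=N$). By Chebyshev's inequality, the spectral measure of $Q$ in the state $\Psi_\h$ gives mass at least $2/3-o(1)$ to $[-\sqrt3C_0,\sqrt3C_0]$. Divide this interval into $\lceil\sqrt3C_0/\epsilon\rceil$ intervals of length at most $2\epsilon$. The spectral projection $\Pi_\h$ onto one of them satisfies $\norm{\Pi_\h\Psi_\h}^2\ge\eta-o(1)$. Then
\[
\Phi_\h=\Pi_\h\Psi_\h/\norm{\Pi_\h\Psi_\h}
\]
is a quasimode of width $\epsilon\h/\abs{\log\h}$, with central energy within $\sqrt3C_0\h/\abs{\log\h}$ of $E_0$.

Pass to a sequence along which $\Phi_\h$ has a quantum limit $\nu_\gamma$. If $0\le a\le1$ and $a=1$ on the orbit of $\gamma$, then (S1) gives
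\[
\norm{\Oph(a)^*\Phi_\h}\ge\abs{\langle\Phi_\h,\Oph(a)\Psi_\h\rangle}=\norm{\Pi_\h\Psi_\h}+o(1),
\]
so $\int a^2\,d\nu_\gamma\ge\eta$. Shrinking the support of $a$ shows that the orbit has $\nu_\gamma$-mass at least $\eta$. Since $\nu_\gamma$ is invariant by (S3), we conclude that $\nu_\gamma\ge\eta\delta_\gamma$.

Finally, use Theorem~\ref{t:sigmund} on $N$ to write $\mu=\lim\delta_{\gamma_j}$. Along a subsequence, the probability measures $\nu_{\gamma_j}$ converge to some $\nu\ge\eta\mu$. As in Proposition~\ref{p:all}, a sufficiently late term from the $j$-th sequence of quasimodes, for each $j$, gives a sequence with quantum limit $\nu$. This proves (2).

\section{The endpoint $C=C_0$}\label{s:endpoint}

Proposition~\ref{p:all} gives the width constant $C_0+o(1)$. We remove the $o(1)$ by adding a small multiple of a strictly narrower quasimode, which need not concentrate anywhere. It is supplied by the following bound for gaps in the spectrum.

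\begin{lem}\label{l:gap}
Let $c>2\pi(n-1)/n$. For all large $\lambda$, the spectrum of $P$ on $L^2(N)$ contains a point within $W=c\lambda/\log\lambda$ of $\lambda^2$.
\end{lem}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
Let $\Psi_\h$ attain $\mu$, and put $q(f)=\norm{Qf}^2-C_0^2\norm f^2$. Then $e_\h=\max(q(\Psi_\h),0)$ tends to zero. Apply Lemma~\ref{l:gap} with some $c<2\pi$. By the spectral theorem and \eqref{e:scales}, there are a constant $B>0$ and smooth unit vectors $\Phi_\h$ with $q(\Phi_\h)\le-B$ for small $\h$. With $s=\sqrt{e_\h/B}$ we have
\[
q(\Psi_\h+s\Phi_\h)+q(\Psi_\h-s\Phi_\h)=2q(\Psi_\h)+2s^2q(\Phi_\h)\le0 .
\]
So one of $\Psi_\h\pm s\Phi_\h$, once normalized, has width $C_0\h/\abs{\log\h}$. Since $s\to0$, the quantum limit is still $\mu$.
\end{proof}

For the lemma we recall some facts about the spherical transform on $\HH^n$ \cite[Ch.~IV]{Hel}. For $s\ge0$, let $\phi_s(d)$ be the radial solution of $P\phi_s=s^2\phi_s$ with $\phi_s(0)=1$; it satisfies $\abs{\phi_s}\le1$. Let $\mathbf c(s)$ be Harish-Chandra's function. The density $\abs{\mathbf c(s)}^{-2}$ is continuous on $[0,\infty)$ and asymptotic to a positive multiple of $s^r$. For fixed $d_0>0$, uniformly in $d\ge d_0$ and $s\ge1$,
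\begin{equation}\label{e:spherical}
(2\sinh d)^{r/2}\phi_s(d)=2\operatorname{Re}\bigl(\mathbf c(s)e^{isd}\bigr)+\cO(s^{-r/2-1}).
\end{equation}
Indeed, the left side solves $Y''+s^2Y=\frac{r(r-2)}{4\sinh^2d}Y$, and by the definition of $\mathbf c$ it differs from the main term by $o(1)$ as $d\to\infty$. The potential is integrable on $[d_0,\infty)$, so variation of constants gives the stated error.

Let $F$ be the Fourier transform of an even function in $\Cic((-T,T))$. On $\HH^n$ the operator $F(\sqrt P)$ has the smooth radial kernel
\[
K(d)=c_n\int_0^\infty F(s)\phi_s(d)\abs{\mathbf c(s)}^{-2}ds,\qquad c_n>0,
\]
which vanishes for $d>T$. On $N$ its kernel is the locally finite sum $\sum_{g\in\Gamma}K(d(z,gz'))$. This holds whether or not $N$ is compact, because $F(\sqrt P)$ is a superposition of the wave operators $\cos(t\sqrt P)$ with $\abs t\le T$.

\begin{proof}[Proof of Lemma~\ref{l:gap}]
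Choose $A<n/r$ with $cA>2\pi$, and then a real even $\chi\in\Cic((-\frac12,\frac12))$ with $2\norm{\chi'}<cA\norm\chi$. Put $T=A\log\lambda$ and
\[
F(s)=\bigl(W^2-(s^2-\lambda^2)^2\bigr)\bigl(\hat\chi(T(s-\lambda))+\hat\chi(T(s+\lambda))\bigr)^2 .
\]
This function is of the type just described, and its second factor is nonnegative on $\R\cup i\R$. If the spectrum missed $[\lambda^2-W,\lambda^2+W]$, we would have $F(\sqrt P)\le0$ on $L^2(N)$, and its kernel would be nonpositive on the diagonal. We show that an average of the kernel over the diagonal is positive.

Fix $z_0\in\HH^n$, put $d_g=d(z_0,gz_0)$, and choose $d_0>0$ with $d_g\ge2d_0$ for all $g\ne1$ in $\Gamma$. Let $\beta\ge0$ be smooth with integral $1$, supported in a small ball about $z_0$. Then
\begin{equation}\label{e:trace}
\int\beta(z)\sum_{g\in\Gamma}K(d(z,gz))\,dV
=c_n\int_0^\infty F(s)\bigl(1+R(s)\bigr)\abs{\mathbf c(s)}^{-2}ds,
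\end{equation}
where
\[
R(s)=\sum_{0<d_g\le T+1}I_g(s),\qquad I_g(s)=\int\beta(z)\phi_s(d(z,gz))\,dV .
\]

To estimate $I_g$, take a totally geodesic hyperplane through $z_0$ and $gz_0$, and integrate first along the unit speed geodesics $z(t)$ perpendicular to it; the Jacobian is $\cosh^rt$. Put $f(t)=d(z(t),gz(t))$. If the ball is small enough, independently of $g$, then within it $f\ge\max(d_0,d_g-1)$, and the angle between $\dot z$ and the segment $[z,gz]$ lies in $[\pi/4,3\pi/4]$. Let $V_1,V_2$ be the components of the velocities of $z$ and $gz$ normal to this segment, compared by parallel transport. We have $\abs{f'}\le2$, and the second variation formula gives
\[
f''=\frac{(\abs{V_1}^2+\abs{V_2}^2)\cosh f-2\langle V_1,V_2\rangle}{\sinh f}
\ge\abs{V_1}^2\tanh f\ge\tfrac12\tanh d_0 .
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste} bounds an integral $\int e^{\pm isf}a\,dt$ over an interval by an absolute constant times $(s\min f'')^{-1/2}(\sup\abs a+\int\abs{a'})$. With \eqref{e:spherical} it gives
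\[
I_g(s)=\cO(s^{-n/2}e^{-rd_g/2})\qquad(s\ge1),
\]
uniformly in $g\neq1$. By comparing volumes, there are $\cO(e^{rj})$ elements with $d_g\le j$. Hence $R(s)=\cO(\lambda^{-n/2}e^{rT/2})=o(1)$ uniformly for $s\ge\lambda/2$, and $R(s)=\cO(\lambda^n)$ for all $s\ge0$.

The range $s\le\lambda/2$ contributes $\cO(\lambda^{-\infty})$ to \eqref{e:trace}, since $\hat\chi$ decays rapidly. In the remaining range substitute $s=\lambda+\sigma/T$, and note that $W=cA\lambda/T$. By dominated convergence, \eqref{e:trace} is a positive constant times
\[
\lambda^{r+2}T^{-3}\Bigl(\int_\R(c^2A^2-4\sigma^2)\,\hat\chi(\sigma)^2\,d\sigma+o(1)\Bigr).
\]
The integral equals $c^2A^2\norm\chi^2-4\norm{\chi'}^2>0$, which proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ana} N.~Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. (2) \textbf{168} (2008), 435--475.

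\bibitem{Ber} P.~B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. \textbf{155} (1977), 249--276.

\bibitem{Bro} S.~Brooks, \emph{Logarithmic-scale quasimodes that do not equidistribute}, Int. Math. Res. Not. IMRN (2015); arXiv:1303.2484.

\bibitem{CP} Y.~Colin de Verdi\`ere and B.~Parisse, \emph{\'Equilibre instable en r\'egime semi-classique. I. Concentration microlocale}, Comm. Partial Differential Equations \textbf{19} (1994), 1535--1563.

\bibitem{CS} Y.~Coud\`ene and B.~Schapira, \emph{Generic measures for hyperbolic flows on non-compact spaces}, Israel J. Math. \textbf{179} (2010), 157--172.

\bibitem{DJ} S.~Dyatlov and L.~Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. \textbf{220} (2018), 297--339.

\bibitem{Esw} S.~Eswarathasan, \emph{Entropy of logarithmic modes}, arXiv:2102.13528.

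\bibitem{EN} S.~Eswarathasan and S.~Nonnenmacher, \emph{Strong scarring of logarithmic quasimodes}, Ann. Inst. Fourier \textbf{67} (2017); arXiv:1507.08371.

\bibitem{ES} S.~Eswarathasan and L.~Silberman, \emph{Scarring of quasimodes on hyperbolic manifolds}, Nonlinearity \textbf{31} (2018); arXiv:1609.04912. Statement numbers refer to the arXiv text.

\bibitem{Hel} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{Lin} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{Non} S.~Nonnenmacher, \emph{Quantum ergodicity and semiclassical measures: mathematical results}, arXiv:2606.12098.

\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem{Sig} K.~Sigmund, \emph{On the space of invariant measures for hyperbolic flows}, Amer. J. Math. \textbf{94} (1972), 31--37.

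\bibitem{Ste} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{VS} E.~Vergini and D.~Schneider, \emph{Asymptotic behaviour of matrix elements between scar functions}, J. Phys. A \textbf{38} (2005), 587--616.

\bibitem{Zwo} M.~Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics, vol.~138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
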